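\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\large\textbf{GLOBAL WEAK SOLUTIONS AND THE ENERGY IDENTITY FOR A NONLOCAL CAHN-HILLIARD-NAVIER-STOKES SYSTEM WITHOUT CONVEXITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations coupled with a convective nonlocal Cahn-Hilliard equation with integrable kernel $J$ and potential $F$. The existence theory for this system rests on the condition $F''+J\ast1\geq c_0>0$, without which the equation for the order parameter may be forward-backward parabolic. We remove this condition. For the quartic double-well potential, and more generally for nondegenerate potentials, all data of finite energy generate a global weak solution which is a function, is strongly continuous, and balances the free energy exactly at positive times. This gives the energy identity for positive times in two dimensions and the strong energy inequality in three. For an arbitrary coercive $F\in C^1$ we obtain a global weak solution with the usual energy inequality. Finally, if $F''+J\ast 1$ takes a negative value, then for generic data no solution has its order parameter in $L^2(0,T;H^1)$.
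\end{abstract}

\section{Introduction}

Model H (see \cite{HH,GPV}) describes an isothermal mixture of two incompressible fluids by a velocity $u$ and an order parameter $\ph$. In its nonlocal version the free energy is of the type derived in \cite{GL}, namely
\begin{equation}\label{free}
\cF(\ph)=\frac14\int_\Omega\int_\Omega J(x-y)(\ph(x)-\ph(y))^2\,dxdy+\int_\Omega F(\ph).
\end{equation}
Here $\Omega\subset\R^d$, $d=2,3$, is a smooth bounded domain. Writing $J\ast\ph$ for convolution over $\Omega$ and $a=J\ast1$, one is led to the problem
\begin{align}
&\ph_t+u\cdot\nabla\ph=\Delta\mu,\qquad \mu=a\ph-J\ast\ph+F'(\ph),\label{sy1}\\
&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\ph+h,\qquad \operatorname{div}u=0,\\
&\partial_n\mu=0,\quad u=0\quad\mbox{on }\partial\Omega\times(0,T),\\
&u(0)=u_0,\quad\ph(0)=\ph_0,\label{sy4}
\end{align}
with viscosity $\nu>0$ and external force $h$.

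Colli, Frigeri and Grasselli \cite{CFG} proved that \eqref{sy1}--\eqref{sy4} has a global weak solution when $F$ is coercive, has polynomial growth, and satisfies
\begin{equation}\label{conv}
F''(s)+a(x)\geq c_0>0.
\end{equation}
For $d=2$ and superquadratic $F$ they also proved the energy identity. Later work covers attractors \cite{FG1}, singular potentials \cite{FG2}, variable and degenerate mobilities \cite{FGR}, uniqueness in two dimensions \cite{FGG} and unmatched densities \cite{Fr}. All of it assumes \eqref{conv} or an analogue, as does the theory without flow in \cite{BH}. The condition is not needed for non-integrable kernels \cite{AT}, because the energy then controls a fractional Sobolev norm. For $F(s)=(1-s^2)^2$ it reads $\min a>4$, so it excludes all weak interactions.

When \eqref{conv} fails, $\cF$ is in general not weakly lower semicontinuous, and \eqref{sy1} is a perturbation of the forward-backward equation $\ph_t=\Delta g(\ph)$. For the latter, viscous regularization \cite{NP} produces Young measure solutions \cite{Pl}. Solutions which are functions are known for one-dimensional two-phase data \cite{MTT} and, for equations of the form $w_t=\operatorname{div}A(\nabla w)$, from explicit constructions and convex integration \cite{Ho,KY}. These results do not give an energy identity for general data, and they do not treat the coupling with a fluid.

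In this paper we solve \eqref{sy1}--\eqref{sy4} without \eqref{conv} and without relaxation. The main result, Theorem~\ref{T1}, gives solutions whose phase boundaries neither dissipate nor produce energy at positive times. The idea is to impose infinitely many constraints, the $k$-th of which requires the phases to be almost ordered in each cube of a very fine grid. Together they force strong compactness. We penalize the constraints with weights so small that the relation between $\mu$ and $\ph$ is unchanged. We then show that the penalties are nevertheless \emph{exact}: they vanish along the flow and so do no work. Theorem~\ref{T2} removes the convexity and growth assumptions of \cite[Theorem~1]{CFG} with nothing in their place. Theorem~\ref{T3} shows that the one property we give up, $\ph\in L^2(0,T;H^1)$, cannot be kept.

Several tools are borrowed. Exact penalization is classical in optimization. Energies obtained by minimizing out a phase variable, and the role of the chain rule for them, are studied in \cite{RS}. The passage from extremality to strong convergence goes back to \cite{Vi}, and the estimate of the mean of the chemical potential to \cite{KNP}.

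\section{Notation and functional setup}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $Q_T=\Omega\times(0,T)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, and $\overline f$ is the mean of $f$. The solenoidal spaces with no-slip condition are $G_{div}$ and $V_{div}$, the Stokes operator is $A$, and $b(u,v,w)=\int_\Omega(u\cdot\nabla)v\cdot w$ (see \cite{Te}). Convergence in measure is metrized by
$$\dd(f,f')=\int_\Omega\min\{1,|f-f'|\}.$$
If $J\in W^{1,1}(\R^d)$, then $a$ is Lipschitz and $f\mapsto J\ast f$ is compact from $H$ to $V$. We set
$$G_\alpha(s)=F(s)+\frac\alpha2s^2,\qquad G(x,s)=G_{a(x)}(s),\qquad g=\partial_sG,$$
so that $\cF(\ph)=\int_\Omega G(\ph)-\frac12(J\ast\ph,\ph)$. The variable $x$ is often omitted. The Legendre transform and the convex envelope in $s$ are $G^*$ and $G^{**}$. The total energy is $\cE(u,\ph)=\frac12\|u\|^2+\cF(\ph)$.

A \emph{state} is a Young measure $\sigma=(\sigma_x)_{x\in\Omega}$ on $\R$ with $\int_\Omega\langle G,\sigma_x\rangle dx<\infty$. For coercive $G$, sublevels of this integral are compact for the narrow convergence, and barycenters converge weakly in $H$ along narrowly convergent sequences in a sublevel (see \cite{Va}).

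Constants $C$ depend only on $\Omega,T,\nu,J,F,h,u_0,\ph_0$, unless otherwise stated.

\section{Main results}

The assumptions of \cite{CFG} are the following.
\begin{description}
\item[(H1)] $J\in W^{1,1}(\R^d)$ is even and $a\geq0$.
\item[(H2)] $F\in C^2(\R)$ satisfies \eqref{conv} on $\Omega\times\R$.
\item[(H3)] $F(s)\geq c_1s^2-c_2$ with $c_1>\frac12\|J\|_{L^1}$.
\item[(H4)] $|F'|^r\leq c_3|F|+c_4$ for some $r\in(1,2]$.
\item[(H5)] $h\in L^2(0,T;V_{div}')$.
\end{description}
Our existence theorems use neither (H2) nor (H4). Call $\alpha\in\R$ \emph{regular} if every supporting line of $G_\alpha$ touches the graph in at most two points and, when there are two, $G_\alpha''>0$ at both. For the energy identity we assume
\begin{description}
\item[(K1)] $F\in C^2(\R)$ and $F(s)\geq c_5|s|^p-c_6$ with $c_5>0$ and $p>d$.
\item[(K2)] $a(x)$ is regular for a.e. $x\in\Omega$.
\end{description}
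Note that (K1) implies (H3). For $d=2$ it is weaker than the hypothesis under which the energy identity is proved in \cite[Corollary~2]{CFG}. Condition (K2) follows from (H2), and it is generic.

\begin{prop}\label{P1}
Assume (H1) and (K1).

(i) If $F''$ takes each value at most twice, as for $F(s)=(1-s^2)^2$, then (K2) holds for every $J$.

(ii) If $F\in C^3(\R)$, then almost every $\alpha$ is regular. Hence (K2) holds if $\nabla a\neq0$ a.e. If $a>0$ a.e., it holds for the kernel $\beta J$ for a.e. $\beta>0$.
\end{prop}

\begin{proof}
(i) By Rolle's theorem, $G_\alpha''$ has two zeros strictly between any two contact points. So there is no third contact point, and $G_\alpha''$ does not vanish at the two.

(ii) If $G_\alpha''=0$ at a contact point, then $G_\alpha'''=0$ there by minimality. Thus $-\alpha$ is a critical value of $F''$, and these form a null set. Near three nondegenerate contact points $\beta_0,\beta_1,\beta_2$, the local minimum values of $G_\alpha(s)-rs$ are $C^1$ functions of $(\alpha,r)$ with gradients $(\beta_i^2/2,-\beta_i)$. Their two differences have a nonzero Vandermonde Jacobian. Such configurations are therefore isolated, hence countable. The last two assertions follow from the fact that $\nabla a=0$ a.e. on the preimage of a null set, and from Fubini's theorem.
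\end{proof}

\begin{defn}\label{D1}
Let $u_0\in G_{div}$ and $\ph_0\in H$ with $F(\ph_0)\in L^1(\Omega)$. A pair $[u,\ph]$ is a weak solution on $[0,T]$ if
\begin{align*}
&u\in C_w([0,T];G_{div})\cap L^2(0,T;V_{div}),\qquad \ph\in C_w([0,T];H),\\
&\mu:=a\ph-J\ast\ph+F'(\ph)\in L^2(0,T;V),\\
&u_t\in L^q(0,T;V_{div}'),\qquad\ph_t\in L^q(0,T;V'),
\end{align*}
with $q=4/3$ if $d=3$ and every $q<2$ if $d=2$, if \eqref{sy4} holds, and if
\begin{align}
&\langle\ph_t,\psi\rangle+(\nabla\mu,\nabla\psi)=(\ph u,\nabla\psi),\label{wf1}\\
&\langle u_t,v\rangle+\nu(\nabla u,\nabla v)+b(u,u,v)=-(\ph\nabla\mu,v)+\langle h,v\rangle\label{wf2}
\end{align}
for all $\psi\in V$, $v\in V_{div}$ and a.e. $t$. It is a \emph{Sobolev} weak solution if, moreover, $\ph\in L^2(0,T;V)$.
\end{defn}

\begin{oss}\label{R1}
The Sobolev weak solutions are the solutions of \cite[Definition~1]{CFG}. Under (H2) every weak solution is of this kind. Indeed, $\rho=g(\ph)=\mu+J\ast\ph$ belongs to $L^2(0,T;V)$, and
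$$c_0|\ph(x)-\ph(x')|\leq|\rho(x)-\rho(x')|+|a(x)-a(x')||\ph(x')|.$$
\end{oss}

In all statements $T>0$ is arbitrary and $u_0,\ph_0$ are as in Definition~\ref{D1}. We put
$$\Delta_0=\int_\Omega\big(G(\ph_0)-G^{**}(\ph_0)\big)\geq0.$$

\begin{thm}\label{T1}
Assume (H1), (H5), (K1), (K2). Then there is a weak solution with
$$\ph\in L^\infty(0,T;L^p(\Omega))\cap C((0,T];H)\cap H^1(0,T;V')$$
such that, for all $0<s\leq t\leq T$,
\begin{equation}\label{fid}
\cF(\ph(t))+\int_s^t\|\nabla\mu\|^2=\cF(\ph(s))+\int_s^t(\ph u,\nabla\mu),
\end{equation}
and $\cF(\ph_0)-\Delta_0\leq\lim_{t\downarrow0}\cF(\ph(t))\leq\cF(\ph_0)$. Moreover,
\begin{equation}\label{ei}
\cE(u(t),\ph(t))+\int_s^t\big(\nu\|\nabla u\|^2+\|\nabla\mu\|^2\big)\leq\cE(u(s),\ph(s))+\int_s^t\langle h,u\rangle
\end{equation}
for $s=0$, for a.e. $s>0$, and for all $t\geq s$. If $d=2$, then \eqref{ei} is an equality for all $0<s\leq t\leq T$. If $\Delta_0=0$, then $\ph\in C([0,T];H)$ and the equalities also hold for $s=0$.
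\end{thm}

\begin{thm}\label{T2}
Assume (H1), (H3), (H5) and $F\in C^1(\R)$. Then there is a weak solution satisfying \eqref{ei} for $s=0$ and a.e. $t$.
\end{thm}

By Remark~\ref{R1}, Theorem~\ref{T2} contains \cite[Theorem~1]{CFG}. The further bounds on $\ph_t$ listed there follow from (H4), the energy bound and \eqref{wf1}, as in that paper.

Let $X=\{\ph_0\in H:F(\ph_0)\in L^1(\Omega)\}$, with the complete metric $\|\ph-\psi\|+\|F(\ph)-F(\psi)\|_{L^1}$.

\begin{thm}\label{T3}
Assume (H1), $F\in C^2(\R)$ and $F''(s_0)+a(x_0)<0$ for some $s_0\in\R$, $x_0\in\Omega$. Then the set of $\ph_0$ for which a Sobolev weak solution exists, for some $T$, $u_0$ and $h$, is meager in $X$.
\end{thm}

\begin{oss}
We claim neither uniqueness nor the entropy conditions of \cite{Pl}. The capillary force is understood as in \eqref{wf2}. When $\ph$ is discontinuous, it need not agree with the rewritten form used in \cite{FGG}. We do not know whether (K2) can be dropped from Theorem~\ref{T1}, or whether the initial loss of energy can be avoided when $\Delta_0>0$.
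\end{oss}

\section{The approximation scheme}\label{S4}

Let $\cG:H\to(-\infty,\infty]$ be lower semicontinuous and finite on $L^\infty(\Omega)$, with $\cG+c\|\cdot\|^2$ convex for some $c\geq 0$. We write $\rho\in\partial\cG(\ph)$ if $\cG(\psi)\geq\cG(\ph)+(\rho,\psi-\ph)-c\|\psi-\ph\|^2$ for all $\psi$. Assume that
\begin{align}
&\cG\geq c_1\|\cdot\|^2-C,\qquad\cG(\ph_0)\leq C,\qquad \cG(\psi)\leq C\ \mbox{ if }|\psi-\overline\ph_0|\leq1,\label{A1}\\
&\cG(\psi)\geq\cG(\ph)+(\rho,\psi-\ph)-C\qquad\mbox{for }\rho\in\partial\cG(\ph),\ \psi\in H.\label{A2}
\end{align}
Let $\mathcal W_n$ be the span of the first $n$ Stokes eigenfunctions and let $\kappa\in(0,1]$. Divide $[0,T]$ into $n$ equal intervals. On each of them let $z$ be the time average of $\ph$ over the preceding one, with $z=\ph_0$ on the first. We look for $\ph\in H^1(0,T;H)$ and $u\in H^1(0,T;\mathcal W_n)$, starting from $\ph_0$ and from the projection of $u_0$, such that for $\psi\in V$ and $v\in\mathcal W_n$
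\begin{align}
&(\ph_t,\psi)+(\nabla\mu,\nabla\psi)=(zu,\nabla\psi),\label{ap1}\\
&\mu=\kappa\ph_t+\rho-J\ast\ph,\qquad\rho\in\partial\cG(\ph),\label{ap2}\\
&(u_t,v)+\nu(\nabla u,\nabla v)+b(u,u,v)=-(z\nabla\mu,v)+\langle h,v\rangle.\label{ap3}
\end{align}

On each interval $z$ is known. Let $\mathcal N$ be the inverse Neumann Laplacian on functions of zero mean. Define $Lv\in V$, of zero mean, by $(\nabla Lv,\nabla\psi)=(zv,\nabla\psi)$. Then $\mu-\overline\mu=Lu-\mathcal N\ph_t$, so that
$$(z\nabla\mu,v)=(\nabla Lu,\nabla Lv)-(\ph_t,Lv).$$
Thus \eqref{ap3} is an ordinary differential equation for $u-L^*\ph$, locally Lipschitz in $(\ph,u)$. Equations \eqref{ap1}--\eqref{ap2} say that $(\kappa+\mathcal N)\ph_t+\rho-J\ast\ph-Lu$ is constant in space. This is a Lipschitz perturbation of a convex gradient flow in the hyperplane $\{\overline\ph=\overline\ph_0\}$, with scalar product $((\kappa+\mathcal N)\cdot,\cdot)$. The constant is a Lagrange multiplier, which exists because $\cG$ is finite on constants.

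A convex gradient flow with forcing in $L^2$ and datum of finite energy has a unique $H^1$ solution, along which the energy is absolutely continuous and obeys the chain rule \cite[Theorem~3.6, Lemma~3.3]{Br}. A contraction argument therefore gives a local solution, and
\begin{align}
&\frac d{dt}\Big(\cG(\ph)-\frac12(J\ast\ph,\ph)\Big)+\|\nabla\mu\|^2+\kappa\|\ph_t\|^2=(zu,\nabla\mu),\label{en1}\\
&\frac12\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2=-(zu,\nabla\mu)+\langle h,u\rangle.\label{en2}
\end{align}
By the sum of these identities and \eqref{A1}, the solution is global. Put
$$\hat\rho=\mu+J\ast\ph=\rho+\kappa\ph_t,\qquad N(t)=1+\|\hat\rho(t)\|_V^2+\kappa\|\ph_t(t)\|^2.$$
The choice $\psi=\overline\ph_0+\operatorname{sign}\rho$ in \eqref{A2} gives
$$\|\rho\|_{L^1}\leq C+(\rho,\ph-\overline\ph_0)\leq C(1+\|\nabla\hat\rho\|+\kappa\|\ph_t\|).$$
Hence, uniformly in $n$, $\kappa$ and $c$,
\begin{equation}\label{apriori}
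\sup_t\big(\|u\|^2+\|\ph\|^2+\cG(\ph)\big)+\int_0^T\big(\|\nabla u\|^2+N\big)\leq C.
\end{equation}
By comparison, $u_t$ is bounded in $L^2(0,T;D(A)')$ and $\ph_t$ in $L^2(0,T;H^2(\Omega)')$.

Let $n\to\infty$ and $\kappa=\kappa_n\to0$, with $\cG$ possibly depending on $n$. Along a subsequence,
\begin{equation}\label{cv}
\begin{aligned}
&u_n\to u\ \mbox{ in }L^2(0,T;G_{div})\mbox{ and weakly in }L^2(0,T;V_{div}),\\
&\ph_n\to\ph\ \mbox{ in }C([0,T];V'),\qquad J\ast\ph_n\to J\ast\ph\ \mbox{ in }C([0,T];V),\\
&\hat\rho_n\rightharpoonup\rho,\quad\mu_n\rightharpoonup\mu=\rho-J\ast\ph\ \mbox{ in }L^2(0,T;V),
\end{aligned}
\end{equation}
and $u_n(t)\rightharpoonup u(t)$ for all $t$. If $\ph_n\to\ph$ in $L^2(Q_T)$, then also $z_n\to\ph$ there, and \eqref{wf1}--\eqref{wf2} hold for smooth test functions.

In each application we shall have $|\ph|\leq C(1+|\rho|)$, whence
\begin{equation}\label{L6}
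\ph\in L^\infty(0,T;H)\cap L^2(0,T;L^6(\Omega))\subset L^{10/3}(Q_T).
\end{equation}
By interpolation $\ph$ then lies in $L^4(0,T;L^3(\Omega))$ and, for each $m<\infty$, in $L^m(0,T;L^{2+\epsilon}(\Omega))$ for some $\epsilon>0$. This yields the regularity of $u_t$ and $\ph_t$ in Definition~\ref{D1}, and allows all test functions.

\section{Proof of Theorem \ref{T1}}

\step{Step 1. Perturbation of the double tangents.}
A \emph{tie} is a triple $(\alpha,\beta_0,\beta_1)$, $\beta_0<\beta_1$, such that a supporting line of $G_\alpha$ touches the graph exactly at $\beta_0$ and $\beta_1$, with $G_\alpha''(\beta_i)>0$. For parameters $(\alpha,r)$ near those of a tie, the minimizers of $G_\alpha(s)-rs$ stay near $\{\beta_0,\beta_1\}$, by (K1). The difference of the two local minimum values has $r$-derivative $\pm(\beta_1-\beta_0)\neq0$. By the implicit function theorem, the ties form countably many disjoint $C^1$ graphs $\alpha\mapsto(\beta_0^j,\beta_1^j)$ over open intervals $I_j$, $j\geq1$.

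Let $r_j^0(\alpha)$ be the slope of the tie and let $\ell_j=\beta_1^j-\beta_0^j$. Let $Y_j(\alpha,\cdot)$ be the continuous function which increases affinely from $0$ to $1$ on the middle third of $[\beta_0^j,\beta_1^j]$ and is constant on either side. For $\alpha\notin I_j$ put $Y_j=0$.

\begin{lem}\label{L1}
There are continuous functions $w_j:I_j\to(0,2^{-j}]$, extended by zero, and functions $r_j(\alpha,\vartheta)$, $Z_j(\alpha,\vartheta,r)$, defined for $\alpha\in I_j$, $|\vartheta|\leq2w_j(\alpha)$, $r\in\R$, with the following properties. Locally uniformly in $\alpha\in I_j$, both $r_j$ and $Z_j$ are bounded and Lipschitz, and $\partial_\vartheta r_j\geq c>0$. Let $\alpha$ be regular, $|\Theta_j|\leq w_j(\alpha)$ for all $j$, $r\in\R$, and
$$\Phi(s)=G_\alpha(s)+\sum_j\Theta_jY_j(\alpha,s)-rs,\qquad B=\Phi-\min\Phi,\qquad M=\{B=0\}.$$
\begin{enumerate}
\item[(a)] On $M$ we have $G_\alpha'=r$ and $Y_j\in\{0,1\}$. For $\alpha\in I_j$, $Y_j=0$ on $M$ if $r<r_j(\alpha,\Theta_j)$, and $Y_j=1$ on $M$ if $r>r_j(\alpha,\Theta_j)$. The set $M$ is one point, or two points at which some $Y_j$ takes different values.
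\item[(b)] If $\sigma,\sigma'$ are probability measures and $\sigma$ is carried by $M$, then
$$|\langle Y_j-Z_j(\alpha,\Theta_j,r)s,\sigma'-\sigma\rangle|^2\leq C\langle B,\sigma'\rangle,$$
with $C$ locally uniform in $\alpha\in I_j$.
\item[(c)] If $s'$ belongs to the set $M$ of another such pair $(\Theta',r')$, then $\min\{1,|r-r'|^2\}\leq CB(s')$, where $C$ depends only on bounds for $|s'|$ and $|\alpha|$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$. All choices and constants below are locally uniform in $\alpha\in I_j$. Take closed intervals $U_i$ centered at $\beta_i^j$, of radius at most $\ell_j/6$, on which $G_\alpha''>0$. Take $\varrho_j(\alpha)>0$ so small that, for $0<|r-r_j^0|\leq3\varrho_j$, the minimizer of $G_\alpha(s)-rs$ is unique and interior to $U_0\cup U_1$. We may assume that $\varrho_j$ is smooth. Let $s_j^\pm$ be the minimizers for $r=r_j^0\pm\varrho_j$. No other tie has slope within $3\varrho_j$ of $r_j^0$. So the intervals $[s_j^-,s_j^+]$ are pairwise disjoint, and $Y_i$ is constant on $[s_j^-,s_j^+]$ for $i\neq j$.

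Choose $w_j\leq2^{-j}\min\{1,\ell_j^2\}$ small. By the implicit function theorem, for $|\vartheta|\leq2w_j$ the convex envelope of $G_\alpha+\vartheta Y_j$ on $[s_j^-,s_j^+]$ differs from this function exactly on an interval $(\tilde\beta_0,\tilde\beta_1)$, with $\tilde\beta_i\in U_i\cap(s_j^-,s_j^+)$. There it has a slope $r_j(\alpha,\vartheta)$ with $|r_j-r_j^0|\leq\varrho_j/8$. These quantities are $C^1$, and $\partial_\vartheta r_j=1/\tilde\ell$, where $\tilde\ell=\tilde\beta_1-\tilde\beta_0$.

The slopes at $s_j^\pm$ are unchanged, and $G_\alpha=G_\alpha^{**}$ outside the intervals $[s_j^-,s_j^+]$ because $\alpha$ is regular. So the local envelopes for $\vartheta=\Theta_j$ glue together. The result is that $\Phi^{**}$ is $C^1$, and is affine and smaller than $\Phi$ on each $(\tilde\beta_0,\tilde\beta_1)$. Elsewhere it equals $\Phi$ and has derivative $G_\alpha'-r$, and it has no other affine pieces. This proves (a).

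For (b), suppose first that $|r-r_j^0|\leq\varrho_j/2$. The function $y(s)=s-\tilde\beta_0-\tilde\ell Y_j(s)$ has a single value $y_0$ on $M$. We claim that $B\geq c|y-y_0|^2$. Let $y_1(s)$ be $s$ minus its projection on $[\tilde\beta_0,\tilde\beta_1]$. Uniform convexity on $U_0$ and $U_1$ gives $\Phi^{**}-\min\Phi\geq c|y_1-y_0|^2$ on $[s_j^-,s_j^+]$. Also $y=y_1$ outside $(\tilde\beta_0,\tilde\beta_1)$, while inside
$$\Phi-\Phi^{**}\geq c\operatorname{dist}(s,\{\tilde\beta_0,\tilde\beta_1\})^2\geq c|y-y_1|^2.$$
Outside $[s_j^-,s_j^+]$, convexity of $\Phi^{**}$ and (K1) give $B\geq c(1+s^2)$. The claim follows, and Jensen's inequality gives (b) with $1/\tilde\ell$ in place of $Z_j$.

Suppose next that $r\leq r_j^0-\varrho_j/4$. Then $Y_j=0$ on $M$, and $B(s)\geq(r_j-r)(s-\tilde\beta_0)\geq c$ wherever $Y_j(s)>0$. So (b) holds with $0$ in place of $Z_j$. The case $r\geq r_j^0+\varrho_j/4$ is symmetric. It remains to take $Z_j=\omega((r-r_j^0)/\varrho_j)/\tilde\ell$, where $0\leq\omega\leq1$ is smooth, equals $1$ on $[-\frac14,\frac14]$, and is supported in $[-\frac12,\frac12]$.

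For (c), note that $s'$ is at distance at least $\ell_j/6$ from the set where $Y_j$ varies. Hence $\sum_jw_j|Y_j(s'+t)-Y_j(s')|\leq36t^2$, and
$$0\leq B(s'+t)\leq B(s')+(r'-r)t+Ct^2\qquad\mbox{for }|t|\leq1.$$
Minimizing in $t$ gives (c).
\end{proof}

\step{Step 2. The constraints.}
For a state $\sigma$ we put $\chi_j(x)=\langle Y_j(a(x),\cdot),\sigma_x\rangle$. To each \emph{level} $k$ we attach an index $j(k)$, a compact interval $K_k\subset I_{j(k)}$ and a number $\eta_k>0$. For $k\geq1$ we take $\eta_k=2^{-k}$. We arrange that each $j$ occurs infinitely often, and that the corresponding $K_k$ increase to $I_j$. Each level also has a mesh $\delta_k$ and a weight $\ep_k$. These are chosen in Step 5, in the order $\ep_0,\delta_0,\ep_1,\delta_1,\dots$, and they tend to zero.

The \emph{cubes of level $k$} are the cubes $Q\subset\Omega$ of the grid of side $\delta_k$ with $a(Q)\subset K_k$. If there are no ties, there are no cubes. On each cube let $\zeta_k\in C_c^\infty(Q;[0,1])$ be a rescaled copy of a fixed profile, equal to $1$ except on a fraction at most $\min\{1/2,\eta_k/(8|\Omega|)\}$ of $Q$. Put $\zeta_k=0$ outside these cubes. With $\chi=\chi_{j(k)}$, set
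$$m_Q=\int_Q\zeta_k,\qquad\theta_k(x)=\frac1{m_Q}\int_{Q\cap\{y_1<x_1\}}\zeta_k(y)\,dy,\qquad\chi_Q=\frac1{m_Q}\int_Q\zeta_k\chi.$$
Then $\theta_k$ is uniformly distributed on $(0,1)$ under $\zeta_kdx/m_Q$. Let $\pi_k$ be the measure equal to $m_Q^{-1}\zeta_k(x)\zeta_k(x')dxdx'$ on each $Q\times Q$. Its marginals are at most Lebesgue measure. Define
\begin{equation}\label{Pk}
\begin{aligned}
P_k(\sigma)&=\int_{\{\theta_k(x)<\theta_k(x')\}}(1-\chi(x))\chi(x')\,d\pi_k
=\sum_Q\Big(\int_Q\zeta_k\theta_k\chi-\frac{m_Q}2\chi_Q^2\Big)\\
&=\sum_Q\int_Q\zeta_k|\theta_k-\chi_Q|\,|\chi-\mathbf 1_{\{\theta_k<\chi_Q\}}|.
\end{aligned}
\end{equation}
Splitting the last integral according to the size of $|\theta_k-\chi_Q|$, we get
\begin{equation}\label{order}
\sum_Q\int_Q|\chi-\mathbf 1_{\{\theta_k<\chi_Q\}}|\leq C\sqrt{P_k(\sigma)}+\eta_k/8.
\end{equation}
For $k\geq1$ put $R_k=P_k-\eta_k$.

By (K2) there is a unique state $\sigma^0$ with barycenter $\ph_0$ and $\langle G,\sigma_x^0\rangle=G^{**}(\ph_0(x))$ a.e. If $\Delta_0=0$, it is a Dirac mass. In this case there is no level $0$, and we set $t_1=0$ and $\lambda_*=1$.

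If $\Delta_0>0$, we choose $j(0)$ and $K_0$ so that the function $\chi_{j(0)}$ of $\sigma^0$ lies in $(0,1)$ on a subset of positive measure of $\{a\in\operatorname{int}K_0\}$. By \eqref{order} we can fix $\eta_0>0$ such that $P_0(\sigma^0)\geq2\eta_0$ for all small $\delta_0$. We put
$$R_0=P_0-P_0(\sigma^0)+\delta_0.$$

The $n$-th approximation uses two penalties,
$$\Pi_n^{I}=\Big(\ep_0R_0+\sum_{k=1}^n\ep_kR_k^+\Big)^+\ \leq\ \Pi_n^{II}=\sum_{k\leq n}\ep_kR_k^+.$$
The first is in force up to a time $t_1$, to be chosen, and the second afterwards. Let $\Pi$ be either of them, and define
$$\cI(\sigma)=\int_\Omega\langle G,\sigma_x\rangle+\Pi(\sigma),\qquad\cG(\ph)=\min\{\cI(\sigma):\sigma\mbox{ has barycenter }\ph\}.$$
The minimum is attained when finite, and $\cG$ is weakly lower semicontinuous. Let $M_k\geq1$ be the constant of Lemma~\ref{L1}(b) on $K_k$. We always require
\begin{equation}\label{eps}
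\ep_{k+1}\leq\ep_k/2,\qquad\ep_k\leq2^{-k-2}\min\{1/M_k,\ \min\nolimits_{K_k}w_{j(k)}\}.
\end{equation}
Then $0\leq\Pi\leq C$ and \eqref{A1} holds. From now on $C_k\geq 1$ denotes a constant which may also depend on $k$ and on $\ep_m,\delta_m$ for $m<k$. \emph{It does not depend on $\ep_k$, $\delta_k$, later choices, $n$ or $\kappa$.}

\step{Step 3. Critical states.}
Write $\Pi=\Psi(P)$, with $\Psi$ convex and nondecreasing in each variable. The subgradients $l=(l_k)$ of $\Psi$ satisfy $0\leq l_k\leq\ep_k$. More precisely,
\begin{equation}\label{mult}
l_0=\lambda\ep_0,\quad l_k=\lambda\lambda_k\ep_k\quad\mbox{for }\Pi_n^I,\qquad\qquad l_k=\lambda_k\ep_k\quad\mbox{for }\Pi_n^{II},
\end{equation}
where $\lambda,\lambda_k\in[0,1]$ are subgradients of the corresponding positive parts. If $\delta_0$ and $\ep_1/\ep_0$ are small, which we assume, then $l_k>0$ implies $P_k\geq\eta_k$ for every $k$. Given $\sigma$ and $l\in\partial\Psi(P(\sigma))$, put
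$$\Theta_j=\sum_{k:\,j(k)=j}l_k\zeta_k(\theta_k-\chi_Q).$$
By \eqref{eps}, $|\Theta_j|\leq w_j(a)$. We call $(\sigma,\rho,l)$ \emph{critical} if $\rho\in H$ and, for a.e. $x$, the measure $\sigma_x$ is carried by the set $M$ of Lemma~\ref{L1} for the parameters $(a(x),\Theta(x),\rho(x))$. With the corresponding functions $B$ we write $\cB(\sigma')=\int_\Omega\langle B,\sigma'_x\rangle$. On the support of $\sigma_x$ we have
\begin{equation}\label{supp}
g(s)=\rho,\qquad G(s)\leq C+\rho s,\qquad|s|\leq C(1+|\rho|).
\end{equation}

We shall use the following multiplier rule. Suppose that $\sigma$ minimizes $\cI+\Lambda$ on a convex set of states, with $\Lambda$ convex. Each $P_k$ is concave, so $\sigma$ remains a minimizer when $P_k$ is replaced by its linearization at $\sigma$. Separation in finite dimensions then gives $l\in\partial\Psi(P(\sigma))$ such that $\sigma$ minimizes $\int_\Omega\langle G+\sum_j\Theta_jY_j,\cdot\rangle+\Lambda$ on that set.

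In particular, let $\sigma$ have barycenter $\ph$ and minimize $\cI(\sigma')-(\rho,\ph')+c\|\ph'-\ph\|^2$, where $\ph'$ is the barycenter of $\sigma'$. The quadratic term has zero first variation, so $(\sigma,\rho,l)$ is critical for some $l$.

\begin{lem}\label{L2}
The functional $\cG+C\|\cdot\|^2$ is convex, and \eqref{A2} holds. Let $(\sigma,\rho,l)$ be critical, and let $\sigma'$ be a state. Suppose that their barycenters satisfy $\|\ph\|,\|\ph'\|\leq C$. Then for all $k$ and all $f\in V$
\begin{multline}\label{S}
\cI(\sigma')-\cI(\sigma)-(f,\ph'-\ph)\\
\geq\frac12\cB(\sigma')-C_k\Big((1+\|f\|_V^2)\|\ph'-\ph\|_{V'}^2+\|\rho-f\|+\sum_{m\geq k}l_m\Big).
\end{multline}
\end{lem}

\begin{proof}
By convexity of $\Psi$ and \eqref{Pk}, for arbitrary $\sigma'$,
$$\cI(\sigma')-\cI(\sigma)-(\rho,\ph'-\ph)\geq\cB(\sigma')-\frac12\sum_ml_mq_m,$$
where $q_m=\sum_Qm_Q(\chi_Q'-\chi_Q)^2\leq|\Omega|$, the sum being over the cubes of level $m$. Lemma~\ref{L1}(b) gives $q_m\leq2M_m\cB(\sigma')+2\tilde q_m$, where
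$$\tilde q_m=\sum_Q\frac1{m_Q}\Big(\int_Q\zeta_mZ(\ph'-\ph)\Big)^2,\qquad Z=Z_{j(m)}(a,\Theta_{j(m)},\rho).$$
We may enlarge $M_m$ so that also $\tilde q_m\leq M_m\|\ph'-\ph\|^2$. By \eqref{eps},
\begin{equation}\label{S0}
\cI(\sigma')-\cI(\sigma)-(\rho,\ph'-\ph)\geq\frac12\cB(\sigma')-\sum_{m<k}l_m\tilde q_m-C\sum_{m\geq k}l_m.
\end{equation}

For $m<k$, let $\hat Z$ be obtained from $Z$ by replacing $\rho$ with $f$ and deleting the levels $\geq k$ from $\Theta$. On each cube of level $m$ we have $\|\zeta_m\hat Z\|_{H^1_0(Q)}\leq C_k(1+\|f\|_V)$ and
$$|Z-\hat Z|\leq C_k\min\Big\{1,|\rho-f|+\sum_{i\geq k}l_i\Big\}.$$
Inserting this in \eqref{S0} proves \eqref{S}.

With $k=n+1$, \eqref{S0} shows that $\cG+\|\cdot\|^2$ has a supporting affine function, with slope $\rho+2\ph$, at the barycenter of each critical triple. Given $\ph\in H$, let $\ph_\tau$ minimize $\cG+\|\cdot-\ph\|^2/(2\tau)$. Then $\ph_\tau\to\ph$ as $\tau\to0$, and $\ph_\tau$ comes from a critical triple with $\rho=(\ph-\ph_\tau)/\tau$. Since $(\rho,\ph-\ph_\tau)\geq0$, lower semicontinuity shows that $\cG+\|\cdot\|^2$ is the supremum of these affine functions at $\ph$. Hence it is convex.

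Finally, if $\rho\in\partial\cG(\ph)$, every optimal state for $\ph$ is critical with this $\rho$. So \eqref{S0} with $k=0$ gives \eqref{A2}.
\end{proof}

\begin{lem}\label{L3}
If $(\sigma,\rho,l)$ is critical and $f\in V$, then
\begin{equation}\label{force}
l_k\leq C_k\big(\dd(\rho,f)+\delta_k(1+\|\nabla f\|)+\ep_{k+1}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $l_k>0$, so that $P_k\geq\eta_k$, and write $j=j(k)$. In the first formula of \eqref{Pk}, the pairs with $\zeta_k(x)\zeta_k(x')<1$ contribute at most $\eta_k/4$. So do the pairs with $\theta_k(x')-\theta_k(x)<\eta_k/(4|\Omega|)$. There remains a set of $\pi_k$-measure at least $\eta_k/2$ on which $\chi_j(x)<1$, $\chi_j(x')>0$ and
$$\Theta_j(x')-\Theta_j(x)\geq\frac{\eta_kl_k}{4|\Omega|}-C_k\delta_k-4\ep_{k+1}.$$
By Lemma~\ref{L1}(a), on this set $\rho(x)\leq r_j(a(x),\Theta_j(x))$ and $\rho(x')\geq r_j(a(x'),\Theta_j(x'))$. Hence
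$$\rho(x')-\rho(x)\geq l_k/C_k-C_k(\delta_k+\ep_{k+1}).$$
On the other hand, Poincar\'e's inequality on cubes gives
$$\int\min\{1,|\rho(x)-\rho(x')|\}\,d\pi_k\leq2\dd(\rho,f)+C\delta_k\|\nabla f\|.$$
The two estimates yield \eqref{force}.
\end{proof}

\step{Step 4. The multipliers are small at almost every time.}
We solve \eqref{ap1}--\eqref{ap3} with the functional $\cG$ built from $\Pi_n^I$ on $[0,t_1]$ and from $\Pi_n^{II}$ on $[t_1,T]$. Since the penalties are bounded, \eqref{apriori} holds for all choices of the parameters. For a.e. $t$ we have a critical triple $(\sigma(t),\rho(t),l(t))$ with $\cI(\sigma(t))=\cG(\ph(t))$.

By (K1), $\ph$ and $z$ are bounded in $L^\infty(0,T;L^p(\Omega))$. Interpolating the bounds on $u$, we find that $zu$ is bounded in $L^q(Q_T)$, where $(d+2)/q=d/2+d/p$. Since $p>d$, we have $q>2$. Hence \eqref{ap1} and \eqref{en1} give, with $\gamma=\min\{\frac12,1-\frac2q\}$ and for $s<t$,
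\begin{equation}\label{hold}
\begin{gathered}
\|\ph(t)-\ph(s)\|_{V'}^2\leq C(t-s),\\
\cG(\ph(t))-\cG(\ph(s))+\frac12\int_s^t\|\nabla\mu\|^2\leq C(t-s)^\gamma.
\end{gathered}
\end{equation}
The second inequality holds on $[0,t_1]$. It holds on $[0,T]$ once we know that the energy does not jump at $t_1$. The next lemma applies on any interval $[0,T']$ on which \eqref{hold} is valid.

\begin{lem}\label{L4}
Let $\epsilon,t_*>0$ and let the levels below $k$ be fixed. If first $\delta_k$, and then $\ep_{k+1}$ and $\kappa$, are small enough, then for a.e. $t>t_*$
\begin{equation}\label{small}
l_k(t)<\epsilon,\qquad\dd(\rho(t),S_k)<\epsilon,
\end{equation}
where $S_k$ is a bounded subset of $V$ independent of $n$ and of the later choices. There is $e_*>0$, depending on $\epsilon$ and on the levels below $k$, such that the same is true with $t_*=0$ whenever $\cG(\ph_0)\leq\int_\Omega G^{**}(\ph_0)+e_*$.
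\end{lem}

\begin{proof}
Let $B$ correspond to any parameters $(\Theta,\tilde\rho)$ allowed in Lemma~\ref{L1}. Part (c) of that lemma, Chebyshev's inequality and the bound $\int_\Omega\langle s^2,\sigma_x(t)\rangle\leq C$ give
\begin{equation}\label{mod}
\dd(\rho(t),\tilde\rho)\leq\varpi\Big(\int_\Omega\langle B,\sigma_x(t)\rangle\Big),
\end{equation}
where $\varpi$ is a fixed increasing function with $\varpi(0^+)=0$.

Let $\tau<\min\{t_*,1/2\}$ and $t>\tau$. Since $\int_0^TN\leq C$ and $\int_{t-\tau}^{t-\tau^2}(t-s)^{-1}ds=|\log\tau|$, there is a time $s$, outside the exceptional null set, with
\begin{equation}\label{pigeon}
t-\tau<s<t-\tau^2,\qquad(t-s)N(s)\leq C/|\log\tau|.
\end{equation}
Put $f=\hat\rho(s)$. Then $\|f\|_V\leq C/\tau$ and $\|\rho(s)-f\|\leq C\sqrt\kappa/\tau$. Lemma~\ref{L3} at time $s$ gives
$$\sum_{m\geq k}l_m(s)\leq C_k\big((\delta_k+\sqrt\kappa)/\tau+\ep_{k+1}\big).$$
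We apply \eqref{S} with $\sigma=\sigma(s)$ and $\sigma'=\sigma(t)$. Using \eqref{hold}, \eqref{pigeon} and $\Pi_n^I\leq\Pi_n^{II}$, we obtain
$$\cB(\sigma(t))\leq C_k\big(|\log\tau|^{-1/2}+(\delta_k+\sqrt\kappa)/\tau+\ep_{k+1}\big).$$
Choose $\tau$ small, then $\delta_k$, then $\ep_{k+1}$ and $\kappa$. By \eqref{mod}, $\dd(\rho(t),f)$ is as small as we wish. Lemma~\ref{L3}, now at time $t$, gives \eqref{small}.

For small times, observe that
$$E(f)=\int_\Omega\big(G^{**}(\ph_0)-f\ph_0+G^*(f)\big)$$
can be made arbitrarily small with $f\in C^\infty(\overline\Omega)$. Indeed, the integrand is nonnegative and convex in $f$. It vanishes at $f=(G^{**})'(\ph_0)$ and is integrable at $f=0$. So we may truncate $(G^{**})'(\ph_0)$, use dominated convergence, and mollify. For $\Theta=0$ and $\tilde\rho=f$, \eqref{hold} gives
$$\int_\Omega\langle B,\sigma_x(t)\rangle\leq E(f)+e_*+C(1+\|f\|_V)t^\gamma.$$
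Choose $f$, $e_*$ and a time $\tau_0$ so that \eqref{mod} makes $\dd(\rho(t),f)$ small for $t<\tau_0$. Then \eqref{small} follows from \eqref{force} for these $t$. For the remaining times use the first part with $t_*=\tau_0$.
\end{proof}

\step{Step 5. Choice of the parameters and exactness.}
Suppose first that $\Delta_0>0$. Fix $\ep_0$ as in \eqref{eps}. Testing with $\sigma^0$ gives
$$\cG(\ph_0)\leq\int_\Omega G^{**}(\ph_0)+\ep_0\delta_0+C\ep_1.$$
By Lemma~\ref{L4} we can fix $\delta_0$ so that, for small $\ep_1$ and $\kappa$,
\begin{equation}\label{lev0}
\cG(\ph_0)\leq\int_\Omega G(\ph_0),\qquad l_0(t)<\ep_0\quad\mbox{for a.e. }t.
\end{equation}

We claim that there are $t_1\in(0,T)$ and $\lambda_*\in(0,1)$, depending only on level $0$, such that for small $\ep_1$ the multiplier $\lambda$ in \eqref{mult} satisfies
\begin{equation}\label{active}
\lambda(t)\geq\lambda_*\qquad\mbox{for a.e. }t<t_1.
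\end{equation}
Otherwise there are critical states $\sigma^i$ for $\Pi^I$, taken at times tending to $0$, for which $\lambda$ and $\ep_1$ tend to $0$. A subsequence converges narrowly to a state $\sigma$. By \eqref{hold}, $\sigma$ has barycenter $\ph_0$ and minimizes $\int_\Omega\langle G,\cdot\rangle+\ep_0R_0^+$ among such states.

By the multiplier rule, $\sigma_x$ realizes the convex envelope of some $G+\Theta Y_{j(0)}$ at $\ph_0(x)$. So $g$ is constant on its support, by Lemma~\ref{L1}(a). Also $G-G^{**}\leq C\lambda$ on the support of $\sigma_x^i$, so $\sigma_x$ is carried by $\{G=G^{**}\}$. Contact points with the same slope lie on the same supporting line. Therefore $\sigma=\sigma^0$ and $R_0(\sigma)=\delta_0>0$. But $\lambda<1$ forces $R_0(\sigma^i)\leq0$. This contradiction proves the claim.

Now let $\Delta_0$ be arbitrary and proceed by induction on $k\geq1$. Choose $\ep_k$ small enough for \eqref{eps}, for the requirements of the previous levels, and for
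\begin{equation}\label{last}
C_k^2\,|\log\ep_k|^{-1/2}\leq1/k,
\end{equation}
where $C_k$ is the constant in \eqref{S}. Choose $\delta_k\leq2^{-k}$ from Lemma~\ref{L4} with $\epsilon=\lambda_*\ep_k$ and $t_*=2^{-k}t_1$.

If $\Delta_0=0$, we also take $\delta_k$ so small that $P_k(\sigma^0)\leq\eta_k$. This is possible because the functions $\chi_j$ of $\sigma^0$ take only the values $0$ and $1$, so that $P_k(\sigma^0)\leq\int|\chi(x)-\chi(x')|d\pi_k\to0$ as $\delta_k\to 0$. In this case $\cG(\ph_0)=\int_\Omega G^{**}(\ph_0)$, and $t_*=0$ is allowed.

Finally, take $\kappa_n\to0$ small enough for all the levels $k\leq n$.

On $[0,t_1]$, \eqref{mult}, \eqref{lev0}, \eqref{active} and \eqref{small} give $\lambda<1$ a.e., and $\lambda_k<1$ for a.e. $t>2^{-k}t_1$. Hence $\Pi_n^I(\sigma(t))=0$ a.e., and $\Pi_n^{II}(\sigma(t))=0$ for a.e. $t\in(t_1/2,t_1)$. By lower semicontinuity, the two functionals $\cG$ agree at $\ph(t_1)$. So the energy does not jump, \eqref{hold} holds on $[0,T]$, and the same argument applies after $t_1$. We have proved that, for $1\leq k\leq n$,
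\begin{equation}\label{exact}
\begin{gathered}
\Pi(\sigma_n(t))=0\quad\mbox{for a.e. }t\in(0,T),\\
P_k(\sigma_n(t))\leq\eta_k,\qquad\dd(\rho_n(t),S_k)\leq2^{-k}\quad\mbox{for a.e. }t>2^{-k}t_1.
\end{gathered}
\end{equation}

\step{Step 6. Passage to the limit.}
Take a subsequence as in \eqref{cv}. Let $n_i\to\infty$, and let $s_i$ be nonexceptional times with $s_i\to t>0$. If $\Delta_0=0$ we also allow $t=0$. Consider the triples at $(n_i,s_i)$.

By \eqref{exact}, the functions $\rho$ are precompact in measure. By \eqref{exact} and \eqref{order}, the functions $\chi_j$ are precompact in $L^1(\Omega)$, and their limits take only the values $0$ and $1$. Here we use that the cubes of the levels with $j(k)=j$ exhaust $\{a\in I_j\}$. The functions $\Theta_j$ are precompact in $C(\overline\Omega)$.

Pass to a subsequence along which all of these converge a.e. For a.e. $x$, every limit of the measures $\sigma_x$ is carried by the limiting set $M$, and its averages of the $Y_j$ are the limits of $\chi_j(x)$. By Lemma~\ref{L1}(a) it is a uniquely determined Dirac mass. The barycenters are bounded in $L^p(\Omega)$ and converge weakly to $\ph(t)$. Consequently
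\begin{equation}\label{strong}
\begin{gathered}
\sigma_{n_i}(s_i)\to\delta_{\ph(t)},\qquad\ph_{n_i}(s_i)\to\ph(t)\ \mbox{ in }H,\\
\rho_{n_i}(s_i)\to g(\ph(t))\ \mbox{ in measure}.
\end{gathered}
\end{equation}
Thus $\ph_n\to\ph$ in $L^2(Q_T)$ and $\rho=g(\ph)$. By Section~\ref{S4}, $[u,\ph]$ is a weak solution. A diagonal argument in \eqref{strong} shows that $\ph\in C((0,T];H)$, and that $\ph\in C([0,T];H)$ if $\Delta_0=0$. The bound in $L^q(Q_T)$ gives $z_nu_n\to\ph u$ in $L^2(Q_T)$, and $\ph_t\in L^2(0,T;V')$.

Put $e(t)=\int_\Omega G(\ph(t))$, and now let $N=\liminf_nN_n\in L^1(0,T)$. For a.e. $s$, take a subsequence along which $N_n(s)\to N(s)<\infty$. Then $\rho_n(s)$ and $\hat\rho_n(s)$ tend to $\rho(s)$ in $H$, and $\|\rho(s)\|_V^2\leq N(s)$. By \eqref{supp}, \eqref{exact} and dominated convergence, $\cG(\ph_n(s))\to e(s)$. So \eqref{en1} and Fatou's lemma give
\begin{equation}\label{U}
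\cF(\ph(t))+\int_s^t\|\nabla\mu\|^2\leq\cF(\ph(s))+\int_s^t(\ph u,\nabla\mu).
\end{equation}
This holds for a.e. $t>s$, and then for all $t\geq s$ by strong continuity and Fatou's lemma. It also holds for $s=0$, since $\cG(\ph_0)\leq\int_\Omega G(\ph_0)$.

\step{Step 7. The energy identity.}
The penalties increase with $n$. Hence \eqref{exact}, \eqref{strong} and strong continuity show that, for every $n$, the state $\delta_{\ph(t)}$ annihilates $\Pi_n^I$ for all $t>0$, and $\Pi_n^{II}$ for all $t>t_1$. We use \eqref{S} with $\sigma=\sigma_n(s)$, $\sigma'=\delta_{\ph(t)}$ and $f=\hat\rho_n(s)$, and pass to the limit. For a.e. $s$, all $t\geq s$ and all $k\geq1$ we get
\begin{equation}\label{Lw}
e(t)-e(s)-(\rho(s),\ph(t)-\ph(s))\geq-C_k\big(N(s)\|\ph(t)-\ph(s)\|_{V'}^2+2\ep_k\big).
\end{equation}
Let $t>\tau$ and choose $s$ as in \eqref{pigeon}. Then \eqref{Lw} gives
\begin{equation}\label{lowe}
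e(t)\geq e(s)-CC_k\big(|\log\tau|^{-1/2}+\ep_k\big).
\end{equation}
Combining this with \eqref{U}, \eqref{wf1} and $\ph u\in L^q(Q_T)$, we find
\begin{equation}\label{equi}
\int_{t-\tau^2}^t\|\ph_t\|_{V'}^2\leq CC_k\big(|\log\tau|^{-1/2}+\ep_k\big).
\end{equation}

Put $\vartheta=\tau^2=\sqrt{\ep_k}$. Take $t=s+\vartheta$ in \eqref{Lw}, divide by $\vartheta$, and integrate over $s\in(s_1,s_2)$, where $0<s_1<s_2<T$ are Lebesgue points of $e$. By \eqref{equi} and the Cauchy-Schwarz inequality, the right-hand side is bounded in absolute value by
$$CC_k^2\big(|\log\ep_k|^{-1/2}+\sqrt{\ep_k}\big).$$
This tends to $0$ by \eqref{last}. Hence $e(s_2)-e(s_1)\geq\int_{s_1}^{s_2}\langle\ph_t,\rho\rangle$. Since $\frac12\frac d{dt}(J\ast\ph,\ph)=\langle\ph_t,J\ast\ph\rangle$, taking $\psi=\mu$ in \eqref{wf1} turns this into the reverse of \eqref{U}.

So \eqref{fid} holds for a.e. $s$ and $t$, and $e$ agrees a.e. with an absolutely continuous function $\bar e$. For each $t>0$, \eqref{U} gives $e(t)\leq\bar e(t)$. Letting $\tau\to0$ and then $k\to\infty$ in \eqref{lowe} gives $e(t)\geq\bar e(t)$. This proves \eqref{fid} for all $0<s\leq t$. The bounds on $\lim_{t\downarrow0}\cF(\ph(t))$ follow from \eqref{U} with $s=0$ and from the weak lower semicontinuity of $\int_\Omega G^{**}$.

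Finally, we pass to the limit in \eqref{en2}, integrated over $(s,t)$. This yields the corresponding inequality for $s=0$, for a.e. $s$, and for all $t\geq s$. Adding \eqref{U} gives \eqref{ei}. If $d=2$, then
$$\ph\nabla\mu\in L^2(0,T;L^{2p/(p+2)}(\Omega))\subset L^2(0,T;V_{div}').$$
Hence $u_t\in L^2(0,T;V_{div}')$, and we may take $v=u$ in \eqref{wf2}. Together with \eqref{fid}, this gives equality in \eqref{ei}. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
We add to $G$ a nonnegative step function whose heights depend very irregularly on $x$. The irregularity will prevent $\ph$ from lying strictly between two phases.

\step{Step 1. The step function.}
Enumerate all rational quadruples $s_j^-<\xi_j<s_j^+$, $\gamma_j>0$, with $j\geq1$. Let $\Lambda_j(x,\cdot)$ be $G(x,\cdot)$ minus its affine interpolant at $s_j^\pm$. Define inductively
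$$\Omega_j=\{x:\Lambda_j(x,\xi_j)>\gamma_j\}\setminus\bigcup\{\Omega_i:\ i<j,\ \xi_i\in[s_j^-,s_j^+]\}.$$
Call $\xi_j$ a \emph{cut} at $x$ if $x\in\Omega_j$. By construction, $G(x,\cdot)$ is convex on every interval which contains no cut at $x$. Choose $\delta_j\in(0,1]$ such that $[\xi_j-\delta_j,\xi_j+\delta_j]\subset(s_j^-,s_j^+)$ and $\Lambda_j(x,\cdot)>\gamma_j/2$ on this interval for all $x\in\Omega_j$. Put $w_j=2^{-j-1}\min\{\delta_j,\gamma_1,\dots,\gamma_j\}$ and, for $y\in[0,1]$,
$$\omega(x,s,y)=\sum_jw_j\mathbf 1_{\Omega_j}(x)\big(y\mathbf 1_{\{\ph_0(x)\leq\xi_j<s\}}+(1-y)\mathbf 1_{\{s<\xi_j<\ph_0(x)\}}\big).$$
This function lies in $[0,1]$, is lower semicontinuous in $s$, and vanishes at $s=\ph_0(x)$. Let
$$m(x,r,y)=\min_s\big(G(x,s)+\omega(x,s,y)-rs\big).$$

If $x\in\Omega_j$, the oscillation of $\omega$ on $[s_j^-,s_j^+]$ is at most $\sum_{i\geq j}w_i\leq\gamma_j/2$. So no minimizer lies within $\delta_j$ of $\xi_j$. At a minimizer $s$ we therefore have
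$$|\omega(s+t)-\omega(s)|\leq\sum_{\delta_j\leq|t|}2^{-j}\delta_j=o(|t|),$$
and hence $g(x,s)=r$.

The function $m$ is measurable in $x$, continuous in $(r,y)$ and concave in $y$. For every minimizer $s$, the number $\partial_y\omega(x,s)$ is a supergradient of $m$ in $y$. This number is nondecreasing in $s$ and increases strictly across each cut. Consequently,
\begin{equation}\label{star}
\begin{minipage}{0.8\textwidth}
if $m(x,r,\cdot)$ is differentiable at $y\in(0,1)$, then the convex hull of the minimizers contains no cut, and $g(x,\cdot)=r$ on it.
\end{minipage}
\end{equation}

\step{Step 2. Choice of $y(x)$.}
Let $k(x,r,y)\in[0,1]$ be the jump of $-\partial_ym$ at $y$. It is the decreasing limit, as $\tau\downarrow0$, of the bounded Carath\'eodory functions
$$k_\tau=\big(2m(y)-m(y+\tau)-m(y-\tau)\big)/\tau.$$
It vanishes for all but countably many $y$. Let $\mathcal Y$ be the complete metric space of $y\in L^1(\Omega)$ with $1/4\leq y\leq3/4$. The functional $K(f,y)=\int_\Omega k(x,f,y)$ is upper semicontinuous on $H\times\mathcal Y$. So the sets
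$$O_i=\{y\in\mathcal Y:\ K(f,y)<1/i\ \mbox{ whenever }\|f\|_V\leq i\}$$
are open. They are also dense. Indeed, let $y_n=(1-\delta)y+\delta(\frac14+\frac12\{nx_1\})$, where $\{\cdot\}$ is the fractional part. If $f_n\to f$ in $H$, then
$$\limsup_nK(f_n,y_n)\leq\int_\Omega\int_0^1k_\tau\big(x,f,(1-\delta)y+\delta(\tfrac14+\tfrac t2)\big)\,dt\,dx,$$
and the right-hand side tends to $0$ with $\tau$. By Baire's theorem we can fix $y\in\bigcap_iO_i$. Then \emph{for every $f\in V$, \eqref{star} applies with $r=f(x)$ and $y=y(x)$ for a.e. $x$.}

Let $\Gamma(x,\cdot)$ be the convex envelope of $G(x,\cdot)+\omega(x,\cdot,y(x))$. Then
$$c_1s^2-c_2\leq\Gamma\leq G+1,\qquad\Gamma(\ph_0)\leq G(\ph_0).$$
The function $\Gamma$ is $C^1$ in $s$, since a corner would be a minimizer for many $r$, contrary to $g=r$. The interval $\{\Gamma'=r\}=[\beta_-,\beta_+]$ is the convex hull of the minimizers. Where \eqref{star} applies, $g=r$ and $\Gamma\geq G$ on it. If moreover $\beta_-<\beta_+$, then $F'(s)=r-a(x)s$ on an interval. In that case $r$ belongs to the countable set $\mathcal R$ of intercepts of the affine pieces of $F'$.

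\step{Step 3. Passage to the limit.}
For $\iota\in(0,1]$ apply Section~\ref{S4} to the convex functional $\cG(\ph)=\int_\Omega\Gamma(\ph)+\frac\iota2\|\ph\|^2$. By \eqref{cv}, $\iint\rho_n\ph_n\to\iint\rho\ph$. Minty's argument and strong monotonicity give $\ph_n\to\ph$ in $L^2(Q_T)$. We obtain a solution $[u_\iota,\ph_\iota]$ of \eqref{wf1}--\eqref{wf2} with
$$\mu_\iota+J\ast\ph_\iota=\rho_\iota=\Gamma'(\ph_\iota)+\iota\ph_\iota.$$
It satisfies the energy inequality from time $0$, with $\cG$ in place of $\int_\Omega G$. Also $|\ph_\iota|\leq C(1+|\rho_\iota|)$, so the bounds \eqref{apriori} and \eqref{L6} are uniform in $\iota$.

Let $\iota\to0$, with convergences as in \eqref{cv}. Minty's argument now gives $\rho=\Gamma'(\ph)$ and
$$(\Gamma'(\ph_\iota)-\rho)(\ph_\iota-\ph)\to0\quad\mbox{in }L^1(Q_T).$$
Along a subsequence, at a.e. point, $\ph_\iota$ approaches the interval $\{\Gamma'=\rho\}$, and $\rho_\iota\to\rho$. Since $\rho(t)\in V$ for a.e. $t$, Step 2 shows that $g(\ph)=\rho$ and $\Gamma(\ph)\geq G(\ph)$ a.e. It also shows that $\ph_\iota\to\ph$ a.e. outside the sets $E_r=\{\rho=r\}$, $r\in\mathcal R$.

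We claim that $\ph_\iota\nabla\rho_\iota\rightharpoonup\ph\nabla\rho$ in $L^{5/4}(Q_T)$. Only the sets $E_r$ need attention. There $\ph_\iota$ differs from the projection of $(\rho_\iota-r)/\iota$ on $[\beta_-(x,r),\beta_+(x,r)]$ by a term which tends to $0$ in $L^2(E_r)$. By uniform approximation with simple functions, we may suppose that $\beta_\pm$ are constant. The projection times $\nabla\rho_\iota$ is then $\nabla S_\iota(\rho_\iota)$, where the functions $S_\iota$ are uniformly Lipschitz and converge uniformly to some $S$. Its weak limit $\nabla S(\rho)$ vanishes a.e. on $E_r$, as does $\ph\nabla\rho$. This proves the claim.

All other terms pass to the limit by \eqref{cv}. The energy inequality follows from weak lower semicontinuity, together with $\Gamma(\ph_0)\leq G(\ph_0)$ and $\Gamma(\ph)\geq G(\ph)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose a ball $D\subset\Omega$ and a bounded open interval $U\ni s_0$ such that $F''+a\leq-c<0$ on $D\times U$. Choose a convex $\eta\in C^2(\R)$ with $\eta''$ supported in $U$ and $\eta''(s_0)>0$. Choose $0\leq\zeta\in C_c^\infty(D)$, positive at the center of $D$.

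Suppose that $\ph\in L^2(0,T;V)\cap C_w([0,T];H)$ satisfies \eqref{wf1} for smooth test functions, with some $u\in L^\infty(0,T;G_{div})$ and $\mu\in L^2(0,T;V)$. Then $\ph_t\in L^2(0,T;V')+L^1(Q_T)$. Hence $\ph\in C([0,T];L^1(\Omega))$ and
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega\eta(\ph)\zeta=-\int_\Omega\nabla\mu\cdot\nabla(\eta'(\ph)\zeta)+\int_\Omega\eta(\ph)u\cdot\nabla\zeta.
\end{equation}
This is standard (cf. \cite{Po}). One reflects and mollifies in time, and applies the chain rule with $\sqrt{\epsilon^2+s^2}-\epsilon$ to differences of mollifications. These are then Cauchy in $C([0,T];L^1(\Omega))$, and one passes to the limit in the chain rule for $\eta$.

Let $X_N$ be the set of data which have a Sobolev weak solution on $[0,1/N]$ with the norms of $u,\ph$ in $L^\infty(L^2)$, and of $\ph,\mu$ in $L^2(V)$, at most $N$. It suffices to show that $X_N$ is nowhere dense. For such a solution,
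$$\nabla\mu=(F''(\ph)+a)\nabla\ph+\ph\nabla a-\nabla J\ast\ph.$$
So Young's inequality gives $-\zeta\eta''(\ph)\nabla\ph\cdot\nabla\mu\geq-C|\ph\nabla a-\nabla J\ast\ph|^2$, and \eqref{chain} yields
\begin{equation}\label{back}
\int_\Omega\eta(\ph_0)\zeta\leq\int_\Omega\eta(\ph(t))\zeta+C_N\sqrt t.
\end{equation}

Suppose that the closure of $X_N$ contains an open ball of $X$. This ball contains a bounded function $\psi$ which equals $s_0$ on a small ball $D'$ concentric with $D$. For small $\delta>0$ it also contains all the functions $\psi^k=\psi+\delta\mathbf 1_{D'}\sin(kx_1)$. Take $\ph_0^k\in X_N$ with $\|\ph_0^k-\psi^k\|\to0$.

By the Aubin-Lions lemma, a subsequence of the corresponding solutions converges in $L^2(0,1/N;H)$ and in $C([0,1/N];V')$. The limit $\ph$ satisfies the hypotheses of the second paragraph of this proof, with $\ph(0)=\psi$. In particular, $\ph(t)\to\psi$ in $L^1(\Omega)$ as $t\to0$. Letting $k\to\infty$ in \eqref{back} for a.e. $t$, and then $t\to0$, we obtain
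$$\lim_k\int_\Omega\eta(\psi^k)\zeta\leq\int_\Omega\eta(\psi)\zeta.$$
This contradicts the strict Jensen inequality $\frac1{2\pi}\int_0^{2\pi}\eta(s_0+\delta\sin\vartheta)\,d\vartheta>\eta(s_0)$.
\end{proof}

\end{document}
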